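\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathrm{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\given}{\,|\,}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\bar s}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{cond}{Condition}
\numberwithin{equation}{section}

\title{Exact coverage of horseshoe credible balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the empirical and hierarchical Bayes credible balls of the horseshoe prior in the normal means model. These are known to cover the truth if it satisfies an excessive-bias restriction, has enough large coordinates, and the radius is multiplied by a sufficiently large constant. We find the radius and the error of the centre, with exact constants, for every sparse mean vector. When the effective number of signals grows, coverage follows a zero-one law: the ball blown up by a factor $L$ covers if the detectable fraction of the signal is larger than $1/(1+L^2)$, and misses if it is smaller. When this number stays bounded, the radius is given by a quantile of a truncated stable law. We deduce a necessary and sufficient condition for honesty over arbitrary subsets of $\RR^n$, and the exact blow-up factor needed under the excessive-bias restriction. For strong and sufficiently sparse signals no confidence ball with the same coverage guarantee has a smaller leading constant.
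\end{abstract}

\section{Introduction}
A Bayesian analysis of a sparse problem returns a credible set together with an estimate, and the size of the set is commonly read as the error of the estimate. This reading cannot be correct for all parameters if the posterior adapts to sparsity \cite{Li,Nickl}. The available theory gives conditions under which it is correct up to a large constant. In this paper we determine when it is correct for the horseshoe prior. Roughly speaking, the credible ball contains the truth if more than half of the signal is detectable, and does not if less than half is.

We observe $Y^n=(Y_1,\ldots,Y_n)$, where
\begin{equation}\label{model}
Y_i=\theta_{0,i}+\eps_i,\qquad i=1,\ldots,n,
\end{equation}
for independent standard normal errors $\eps_i$. Given a global scale $\tau$, the horseshoe prior \cite{CPS} makes the coordinates independent, with
\begin{equation}\label{prior}
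\theta_i\given\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2),\qquad \lambda_i\sim C^+(0,1).
\end{equation}
The scale $\tau$ is either replaced by the maximum marginal likelihood estimator (MMLE) or given a hyperprior. Both choices lead to contraction at the near minimax rate \cite{vdPas,contraction}.

Our starting point is the main theorem on adaptive credible balls of van der Pas, Szab\'o and van der Vaart \cite{UQ}. It gives coverage for nearly black vectors that satisfy an \emph{excessive-bias restriction}. This requires that of the order of $q$ coordinates exceed $A\sqrt{2\log(n/q)}$, for some $q$ and a fixed $A>1$, and that the squares of the others sum to $O(q\log(n/q))$. The number of large coordinates must tend to infinity, and be at least a multiple of $\log n$ in the hierarchical case. The radius must be multiplied by an unspecified constant $L$. Belitser and Nurushev \cite{BN}, who introduced such a restriction in this model, and Castillo and Szab\'o \cite{CS} prove results of the same type for other priors. The latter paper also shows that the restriction cannot be much weakened in a minimax sense. These results do not tell whether a given ball, for instance the actual credible ball with $L=1$, covers a given vector.

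We answer this question through two numbers: an \emph{effective sparsity} $s$ of $\theta_0$, and the number $K$ of observations above $t=\sqrt{2\log(n/s)}$. For every sequence of vectors with $1\ll s\ll n$, up to errors $o_P(st^2)$,
\[
(\text{error of the posterior mean})^2=(s-K)t^2,\qquad (\text{credible radius})^2=Kt^2 .
\]
Thus the radius counts the signals that were found, whereas the error measures those that were missed. Coverage is decided by comparing the two. Theorem~\ref{thm:main} gives these expansions in a form that also holds for bounded $s$. It makes no assumption on the sizes of the signals, does not require exact zeros, and allows the untruncated half-Cauchy hyperprior of \cite{CPS}. It leads to a zero-one law (Theorem~\ref{thm:zeroone}) and to a replacement for the excessive-bias restriction that is both necessary and sufficient (Theorem~\ref{thm:honest}). We do not decide the case of exact equality in the zero-one law, and for vectors with $s\asymp n$ we do not determine the smallest sufficient $L$.

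Several exact constants for the horseshoe are known for other purposes. The posterior variance of a zero coordinate at a fixed $\tau$ is computed in \cite{UQ}. Sharp minimaxity of the posterior mean is proved in \cite{GC} for known sparsity, and by Wakayama \cite{Wakayama} for hierarchical priors and polynomial sparsity. The latter paper also identifies the loss from over-shrinkage when all signals reach the detection threshold. Banerjee, Castillo and Villers \cite{BCV} locate the MMLE with its exact constant for signal classes used in multiple testing. The normal probabilities that enter our criterion are familiar from the multiple testing boundary of \cite{ACR}. Our proofs use two earlier ideas: the first order expansion of the marginal density of McCullagh and Polson \cite{MP}, and the monotonicity of the score of a two-groups model, exploited by Johnstone and Silverman \cite{JS}. We derive the versions that we need.

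Section~\ref{sec:balls} contains the main results. In Section~\ref{sec:size} we compute blow-up factors, compare with other confidence balls, and give the exact contraction constant. The longer proofs are in the appendices.

\subsection{Notation}
We write $Z$ for a standard normal variable, with density $\phi$ and distribution function $\Phi$, and $\|\cdot\|$ for the Euclidean norm. The set of vectors with at most $p$ nonzero coordinates is $\ell_0[p]$, and $t_p=\sqrt{2\log(n/p)}$. The vector $\theta_0$ depends on $n$, and the symbols $o_P$ and $O_P$ refer to the law $P_{\theta_0}$ of \eqref{model}. The relation $\lesssim$ is inequality up to a multiplicative constant.

\section{Credible balls}\label{sec:balls}
We first define the balls and the quantities that govern them, and next state the results on size and coverage.

\subsection{Definitions}
The \emph{empirical Bayes} posterior is the posterior under \eqref{prior} with $\tau$ replaced by a maximiser over $[1/n,1]$ of the marginal likelihood. The \emph{hierarchical Bayes} posterior uses a hyperprior density $\pi_n$ for $\tau$, which is assumed to satisfy the following.

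\begin{cond}\label{cond}
There are a bounded probability density $\nu$ on $[0,\infty)$, continuous and positive on $[0,1]$, and intervals $T_n\supset[1/n,1]$, such that $\pi_n\propto\nu\1_{T_n}$.
\end{cond}

This includes the uniform and half-Cauchy distributions truncated to $[1/n,1]$, as well as their untruncated versions. Irregular hyperpriors are considered in Remark~\ref{rem:prior}.

For either method let $\Pi(\cdot\given Y^n)$ be the posterior and $\hat\theta$ its mean. Fix $\alpha\in(0,1)$, define $\hat r$ by $\Pi(\|\theta-\hat\theta\|\le\hat r\given Y^n)=1-\alpha$, and for $L>0$ set
\[
\hat C_n(L)=\{\theta:\|\theta-\hat\theta\|\le L\hat r\}.
\]

\subsection{Effective sparsity and the detectable fraction}
For $\theta_0\in\RR^n$ and $n\ge8$ let $N(u)=\sum_{i}\min(\theta_{0,i}^2/u^2,1)$. Thus $u^2N(u)$ is the ideal risk of \cite{DJ} at noise level $u$. Let $t$ be the smallest $u\in[2,\sqrt{2\log n}]$ with $N(u)\ge ne^{-u^2/2}$, and let $t=\sqrt{2\log n}$ if there is no such $u$. Define
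\begin{equation}\label{defs}
s=N(t),\qquad \bs=s\vee1,\qquad K=\#\{i:|Y_i|>t\},\qquad k=\E_{\theta_0}K .
\end{equation}
We call $s$ the \emph{effective sparsity} and $\gamma=k/s$ the \emph{detectable fraction}. By continuity, $t^2=2\log(n/\bs)$ whenever $t>2$. If $\theta_0\in\ell_0[p]$, then $s\le p$, but $s$ can be small for vectors without any zero coordinate.

To describe the radius when $K$ is small, let $(W_x:x\ge0)$ be the increasing L\'evy process with
\begin{equation}\label{Psi}
\E e^{-uW_x}=e^{-x\Psi(u)},\qquad \Psi(u)=\int_0^1\frac{1-e^{-uv^2}}{v^2}\,dv .
\end{equation}
This is a stable process of index $1/2$ with the jumps larger than one removed, and $\E W_x=x$. For integers $j\ge0$ let $X_j=j$ in the empirical Bayes case. In the hierarchical case let $X_j$ be a Gamma$(j+1,1)$ variable independent of $W$. Define $Q(j)$ as the $(1-\alpha)$-quantile of $W_{X_j}$. Then $Q(j)/j\to1$ as $j\to\infty$, by the law of large numbers. All $Q(j)$ are positive, except that $Q(0)=0$ for empirical Bayes.

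\subsection{Main results on adaptive credible balls}

\begin{theorem}\label{thm:main}
Let $p_n=o(n)$. For both methods, uniformly in $\theta_0\in\RR^n$ with $s\le p_n$,
\begin{align}
\|\hat\theta-\theta_0\|^2&=t^2\bigl(s-K+o_P(\bs)\bigr),\label{loss}\\
\hat r^2&=t^2\bigl(Q(K)+o_P(\bs)\bigr).\label{radius}
\end{align}
For the empirical Bayes method also, uniformly in $\theta_0$ with $s$ bounded by a constant,
\begin{equation}\label{empty}
\1_{K=0}\bigl(\|\hat\theta\|+|\hat r-r_0|\bigr)=o_P(1),\qquad\text{where } r_0=\frac{2}{\pi\,\Phi^{-1}((1+\alpha)/2)} .
\end{equation}
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proofmain}.
\end{proof}

The theorem gives the asymptotic coverage for a bounded number of signals. If $s\to s_\infty<\infty$ and $s_\infty\ne j+L^2Q(j)$ for all $j$, then
\[
P_{\theta_0}\bigl(\theta_0\in\hat C_n(L)\bigr)=P_{\theta_0}\bigl(K+L^2Q(K)>s_\infty\bigr)+o(1).
\]
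The two methods differ most if nothing is detected. The hierarchical radius then remains of order $\sqrt{\log n}$, whereas the empirical Bayes radius drops to the constant $r_0$. For growing $s$ the methods agree.

\begin{theorem}\label{thm:zeroone}
For both methods, along any sequence $\theta_0$ with $s\to\infty$ and $s=o(n)$,
\[
\frac{\hat r^2}{2s\log(n/s)}=\gamma+o_P(1),\qquad
\frac{\|\hat\theta-\theta_0\|^2}{2s\log(n/s)}=1-\gamma+o_P(1).
\]
Consequently, for every $L>0$,
\[
P_{\theta_0}\bigl(\theta_0\in\hat C_n(L)\bigr)\to
\begin{cases}
1,&\text{if }\liminf\gamma>1/(1+L^2),\\
0,&\text{if }\limsup\gamma<1/(1+L^2).
\end{cases}
\]
\end{theorem}

\begin{proof}
The variance of $K$ is at most $k$, which is $O(s)$ by Lemma~\ref{lem:sums}(i). Hence both $K$ and $Q(K)$ equal $k+o_P(s)$, and Theorem~\ref{thm:main} applies.
\end{proof}

The next result makes no sparsity assumption. For arbitrary nonempty sets $\Theta_n\subset\RR^n$ write
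\[
c(L)=\liminf_{n\to\infty}\inf_{\theta_0\in\Theta_n}P_{\theta_0}\bigl(\theta_0\in\hat C_n(L)\bigr),
\]
and consider the condition
\begin{equation}\label{iff}
\limsup_{n\to\infty}\sup_{\theta_0\in\Theta_n}\frac{s}{1+k}<\infty .
\end{equation}

\begin{theorem}\label{thm:honest}
If \eqref{iff} fails, then $c(L)=0$ for every $L$, for both methods. If \eqref{iff} holds, then:
\begin{enumerate}
\item[(i)] for hierarchical Bayes, $c(L)\to1$ as $L\to\infty$;
\item[(ii)] for empirical Bayes, $c(L)\to1$ as $L\to\infty$ if and only if $P_{\theta_0}(K=0)\to0$ along every subsequence of vectors $\theta_0\in\Theta_n$ with $\|\theta_0\|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{sec:proofhonest}.
\end{proof}

Since $P_{\theta_0}(K=0)\le e^{-k}$, the proviso in (ii) follows from \eqref{iff} if $s\to\infty$ uniformly on $\Theta_n$.

\section{Blow-up factors and size}\label{sec:size}
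Throughout this section $p_n\to\infty$ and $p_n=o(n)$, and the statements hold for both methods. We use two consequences of the definition of $s$, valid for $1\le q=o(n)$, $s=o(n)$ and fixed $a>0$:
\begin{equation}\label{compare}
N(t_q)\ge q\ \Rightarrow\ t\le t_q,\ s\ge q;\qquad\quad
st^2\le(a+o(1))qt_q^2\ \Rightarrow\ s\le(a+o(1))q\vee 1 .
\end{equation}
The second holds because $x\mapsto x\log(n/x)$ increases on $(0,n/e)$ and $t_{a'q}\sim t_q$ for fixed $a'>0$.

\subsection{The excessive-bias restriction}
In \cite{UQ} a vector satisfies the excessive-bias restriction with constants $A>1$ and $C,C_s>0$ if, for some integer $q\ge1$,
\begin{equation}\label{EBR}
\sum_{i:|\theta_{0,i}|<At_q}\theta_{0,i}^2\le Cq\log(n/q),\qquad
\tilde p:=\#\{i:|\theta_{0,i}|\ge At_q\}\ge q/C_s .
\end{equation}
The number $\tilde p$ is evaluated at the smallest such $q$. Part (i) below identifies the constant left open in \cite{UQ}. Part (ii) treats the boundary $A=1$ of the self-similarity condition of that paper.

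\begin{corollary}\label{cor:L}
In each of the following cases $c(L)=1$ if $L>L_*$, and $c(L)=0$ if $L<L_*$.
\begin{enumerate}
\item[(i)] $\Theta_n$ consists of the $\theta_0\in\ell_0[p_n]$ that satisfy \eqref{EBR} with $\tilde p\ge\tilde p_n$, where $\tilde p_n\to\infty$, and $L_*^2=CC_s/2$. For the negative assertion assume $\tilde p_n=o(p_n)$.
\item[(ii)] $\Theta_n$ consists of the $\theta_0\in\ell_0[p_n]$ with $\#\{i:|\theta_{0,i}|\ge t_{p_n}+b\}\ge p_n/C_s$, where $b\in\RR$ and $C_s\ge1$, and $L_*^2=C_s/\Phi(b)-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:zeroone} it suffices to show that $s\to\infty$ on $\Theta_n$ and $\inf_{\Theta_n}\gamma\to1/(1+L_*^2)$, where the positive assertion uses only the lower bound on $\gamma$.

(i) As $q\le C_s\tilde p=o(n)$, we have $At_q-t_{\tilde p}\to\infty$. So $N(t_{\tilde p})\ge\tilde p$, whence $t\le t_{\tilde p}$, $s\ge\tilde p$ and $k\ge(1-o(1))\tilde p$. Furthermore
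\[
st^2\le\tilde p\,t_{\tilde p}^2+Cq\log(n/q)\le(1+CC_s/2+o(1))\,\tilde p\,t_{\tilde p}^2 ,
\]
and \eqref{compare} gives the lower bound on $\gamma$. For equality take $q=\lceil C_s\tilde p_n\rceil$, with $\lceil q/C_s\rceil$ coordinates equal to $n$, $\lfloor2Cq\rfloor$ equal to $t_q/2$, and the rest zero. Then $t\sim t_q$, $s\sim q/C_s+Cq/2$ and $k\sim q/C_s$.

(ii) For $q=p_n/(2C_s)$ we have $N(t_q)\ge q$ eventually. Thus $q\le s\le p_n$ and $t=t_{p_n}+o(1)$, so that $k\ge(\Phi(b)-o(1))p_n/C_s$. For equality put $\lceil p_n/C_s\rceil$ of the $p_n$ nonzero coordinates at $t_{p_n}+b$, and the others at $t_{p_n}-\sqrt{t_{p_n}}$. Then $s\sim p_n$ and $k\sim\Phi(b)p_n/C_s$.
\end{proof}

The proof shows that $s\asymp\tilde p$ in case (i), so that Theorem~\ref{thm:zeroone} also recovers the diameter $\sqrt{\tilde p\log(n/\tilde p)}$ of \cite{UQ}.

\begin{ex}
Let $p_n$ coordinates equal $t_{p_n}+b$, and the others zero. For any constants this vector eventually violates \eqref{EBR}, which would require both $q\le C_sp_n$ and $At_q\le t_{p_n}+b$. Yet $\gamma\to\Phi(b)$. The ball without blow-up has coverage tending to one if $b>0$, and to zero if $b<0$.
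\end{ex}

\subsection{Comparison with other confidence balls}
Fix $\gamma_0\in(0,1)$ and $q_n\to\infty$, and let $\Theta_n=\{\theta_0\in\ell_0[p_n]:s\ge q_n,\ \gamma\ge\gamma_0\}$. Let $\theta^*$ have exactly $q_n$ nonzero coordinates, all at least $At_{q_n}$ in absolute value, for some $A>1$. By Theorem~\ref{thm:zeroone}, for every $L^2>1/\gamma_0-1$ the ball $\hat C_n(L)$ has coverage tending to one on $\Theta_n$, and its square radius under $\theta^*$ is $(L^2+o_P(1))q_nt_{q_n}^2$. The following variant of the argument of \cite{Li} shows that this constant is optimal.

\begin{proposition}\label{prop:lower}
Suppose that $q_n\log n=o(\sqrt{p_n})$. If a ball with arbitrary data-dependent centre and radius $\hat\rho$ has asymptotic coverage at least $1-\beta$ uniformly on $\Theta_n$, then for every $c<1/\gamma_0-1$,
\[
\liminf_{n\to\infty}P_{\theta^*}\bigl(\hat\rho^2\ge c\,q_nt_{q_n}^2\bigr)\ge1-\beta .
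\]
\end{proposition}

\begin{proof}
Take a positive $c'\in(c,1/\gamma_0-1)$, $m=p_n-q_n$ and $a^2=c'q_nt_{q_n}^2/m$, so that $ma^4\to0$. Form $\theta^\kappa$ by replacing $m$ fixed zeros of $\theta^*$ by $a\kappa_i$, for independent uniform signs $\kappa_i$. By \eqref{compare} this vector has $q_n\le s\le(1+c'+o(1))q_n$ and $k\ge(1-o(1))q_n$, so it eventually belongs to $\Theta_n$.

Let $Y^n$ be drawn from $P_{\theta^\kappa}$, and let $e\in\RR^m$ be a unit vector parallel to the corresponding $m$ coordinates of the centre. The square distance of $\theta^\kappa$ to the centre is at least $a^2(m-\langle\kappa,e\rangle^2)$. Given $Y^n$ the signs are independent with means $\tanh(aY_i)$. Hence $\E\langle\kappa,e\rangle^2\le1+ma^2(1+a^2)=o(m)$, and the square distance exceeds $cq_nt_{q_n}^2$ with probability tending to one. Thus $\hat\rho^2\ge cq_nt_{q_n}^2$ with probability at least $1-\beta-o(1)$ under the mixture of the $P_{\theta^\kappa}$. The $\chi^2$-divergence of this mixture from $P_{\theta^*}$ is $\cosh(a^2)^m-1\to0$.
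\end{proof}

\subsection{Contraction}
The square error and square radius in Theorem~\ref{thm:zeroone} add up to a quantity that is free of $\gamma$. This improves the square contraction rate $p_n\log n$ of \cite{contraction} to the minimax risk $2p_n\log(n/p_n)$ of \cite{DJHS}, including the constant.

\begin{proposition}\label{prop:contract}
Let $\eps>0$. If $s\to\infty$ and $s=o(n)$, then
\[
\E_{\theta_0}\Pi\Bigl(\Bigl|\frac{\|\theta-\theta_0\|^2}{2s\log(n/s)}-1\Bigr|>\eps\,\Big|\,Y^n\Bigr)\to0 .
\]
Furthermore, $\sup_{\theta_0\in\ell_0[p_n]}\E_{\theta_0}\Pi\bigl(\|\theta-\theta_0\|^2>(2+\eps)p_n\log(n/p_n)\given Y^n\bigr)\to0$.
\end{proposition}

\begin{proof}
See Appendix~\ref{sec:proofcontract}.
\end{proof}

\appendix
\section{Notation}
Write $\eta=2\tau/\pi$. The horseshoe is a mixture of Cauchy distributions with scale $\tau|Z|$, so its density is
\begin{equation}\label{g}
g_\tau(\theta)=\eta\int_0^\infty\frac{v\phi(v)}{\theta^2+\tau^2v^2}\,dv .
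\end{equation}
The posterior density of $\theta_i$ given $Y_i=y$ and $\tau$ is $e^{\theta y-\theta^2/2}g_\tau(\theta)/R_\tau(y)$, where $R_\tau\phi$ is the marginal density of $Y_i$. Set
\[
m_\tau(y)=\tau\frac{\partial}{\partial\tau}\log R_\tau(y),\qquad
H(y)=\int_0^{|y|}(|y|-v)e^{v^2/2}\,dv,\qquad w_\eta=\frac{\eta H}{1+\eta H}.
\]
Up to normalisation $H$ is the zeta function of the inverse square measure in \cite{MP}. We have $H''(y)=e^{y^2/2}$ and, by l'H\^opital's rule, $|H'(y)|\sim e^{y^2/2}/|y|$ and $H(y)\sim e^{y^2/2}/y^2$ as $|y|\to\infty$. Also $\E H(Z)=1$, by Fubini's theorem, because $e^{v^2/2}\int_v^\infty(y-v)\phi(y)\,dy$ is the derivative of $-e^{v^2/2}(1-\Phi(v))$.

Except where stated otherwise, we fix an arbitrary sequence $\theta_0$ with $s=o(n)$; this yields the uniform statements. Then $t\to\infty$, $t^2\le2\log n$ and $\bs=ne^{-t^2/2}$. By passing to subsequences we may assume that $\bs$ has a limit in $[1,\infty]$. Let
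\[
I=\{i:|Y_i|\le t\},\qquad\tilde\theta_i=Y_i\1_{i\notin I}.
\]
We measure $\tau$ on the scale
\[
\xi=\eta/\eta_*,\qquad \eta_*=\sqrt{\pi/2}\;te^{-t^2/2}=\sqrt{\pi/2}\;\bs t/n .
\]
A compact set of values $\xi>0$ corresponds eventually to values $\tau\in[1/n,t^{-2}]$. The log likelihood is $\ell(\xi)=\sum_i\log R_\tau(Y_i)$, and $S(\xi)=\xi\ell'(\xi)=\sum_im_\tau(Y_i)$. Let $\mu_n$ be the point mass at the MMLE of $\xi$, or the posterior distribution of $\xi$. In both cases $\Pi(\cdot\given Y^n)=\int\Pi(\cdot\given Y^n,\tau)\,d\mu_n$.

\section{Proofs for the credible balls}
The lemmas used here are proved in Appendices~\ref{sec:hyper} and~\ref{sec:tech}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
We show that $\hat\theta$ is close to $\tilde\theta$, and that the posterior spread comes from the coordinates in $I$.

\medskip\noindent\emph{The large observations.}
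Let $V(\xi)=\sum_{i\notin I}\E((\theta_i-Y_i)^2\given Y_i,\tau)$. We claim that
\begin{equation}\label{V}
\int V\,d\mu_n=o_P(\bs t^2).
\end{equation}
By Lemma~\ref{lem:one}(iii), $V(\xi)\lesssim K+\sum_{i\notin I}Y_i^2/(1+\eta H(Y_i))$. Fix $\delta\in(0,1)$. Uniformly in $\xi\ge\delta$ and $|y|\ge t+t^{-1/2}$,
\begin{equation}\label{above}
\frac{y^2}{\eta H(y)}\lesssim\frac{y^4e^{-(y^2-t^2)/2}}{\delta t}\lesssim\frac{t^3e^{-\sqrt t}}{\delta}\to0 .
\end{equation}
Together with Lemma~\ref{lem:sums}(i) this gives $\sup_{\xi\ge\delta}V(\xi)=o_P(\bs t^2)$.

For $\xi<\delta$ we bound $V$ by the loss in likelihood. Put
\[
\Lambda(y)=\log\frac{1+\delta\eta_*H(y)}{1+\eta H(y)}\ge0 .
\]
For large $n$ we have $\delta\eta_*H(y)\ge e^{y^2/4}$ whenever $|y|\ge2t$. For such $y$ either $\eta H(y)\ge y^2$, or $\Lambda(y)\ge y^2/4-\log(1+y^2)\ge y^2/8$. Therefore $y^2/(1+\eta H(y))\le4t^2+8\Lambda(y)$ for all $y$. By Lemma~\ref{lem:one}(ii), $m_\tau\ge w_\eta/2-2\eta$ for small $\tau$. Integration with respect to $\log\eta$ gives $\ell(\delta)-\ell(\xi)\ge\frac12\sum_i\Lambda(Y_i)-2n\eta_*$. It follows that
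\[
V(\xi)\lesssim Kt^2+\bs t+\bigl(\ell(\delta)-\ell(\xi)\bigr)_+,\qquad\xi<\delta,
\]
with a constant that does not depend on $\delta$. By Lemma~\ref{lem:hyper}(iii) we conclude that $\int V\,d\mu_n\lesssim t^2K\mu_n(\xi<\delta)+o_P(\bs t^2)$. For both methods $\E(1/X_j)=1/j$ if $j\ge1$. Hence Lemma~\ref{lem:hyper}(i), with $f(\xi)=1\wedge(\delta/\xi)$, shows that $K\mu_n(\xi<\delta)\le(\delta+o_P(1))\bs$. As $\delta$ is arbitrary, \eqref{V} follows.

\medskip\noindent\emph{The centre: proof of \eqref{loss}.}
Let $\hat\theta(\tau)=\E(\theta\given Y^n,\tau)$. By Lemmas~\ref{lem:one}(iii) and~\ref{lem:sums}(iv), simultaneously for all $\xi$,
\begin{equation}\label{smallmean}
\sum_{i\in I}\hat\theta_i(\tau)^2\lesssim\xi^2\eta_*^2\sum_{i\in I}H'(Y_i)^2=\xi^2\,o_P(\bs t).
\end{equation}
Thus $\|\hat\theta(\tau)-\tilde\theta\|\le\xi\,o_P(\sqrt{\bs t})+V(\xi)^{1/2}$. We integrate with respect to $\mu_n$ and use \eqref{V} and Lemma~\ref{lem:hyper}(ii) to find
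\begin{equation}\label{centre}
\|\hat\theta-\tilde\theta\|^2=o_P(\bs t^2).
\end{equation}
Now \eqref{loss} follows from Lemma~\ref{lem:sums}(ii).

\medskip\noindent\emph{The radius: proof of \eqref{radius}.}
For a scale $\omega>0$ and fixed $u>0$ put
\[
T=\omega^{-2}\sum_{i\in I}\theta_i^2,\qquad f(\theta)=\frac{1-e^{-u\theta^2/\omega^2}}{\theta^2},\qquad F(y)=\eta_*e^{y^2/2}\,\E f(y+Z).
\]
Then $\E(e^{-uT}\given Y^n,\tau)=\prod_{i\in I}(1-a_i)$, for $a_i=\E(\theta_i^2f(\theta_i)\given Y_i,\tau)$. Fix $M$. For $\xi\le M$ and $|y|\le t$ we have $\eta H(y)\lesssim1/t$, and so $R_\tau(y)=1+O(1/t)$ by Lemma~\ref{lem:one}(ii). Since $f\le u/\omega^2$, Lemma~\ref{lem:one}(i) gives, uniformly in $\xi\le M$ and $i\in I$,
\begin{equation}\label{ai}
a_i=\bigl(1+O(1/t)\bigr)\,\xi\Bigl[F(Y_i)+O(\tau/\omega^2)\,\eta_*e^{Y_i^2/2}\Bigr].
\end{equation}
By Lemma~\ref{lem:sums}(iv) the second terms in square brackets sum to $O_P(\tau\bs t^2/\omega^2)$. By Fubini's theorem and the identity $n\eta_*\phi(0)=\bs t/2$,
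\begin{equation}\label{meanF}
n\int_{-t}^tF\phi=\frac{\bs t}2\int f(\theta)\,P(|\theta+Z|\le t)\,d\theta .
\end{equation}

Take $\omega^2=\bs t^2$. Replacing the probability in \eqref{meanF} by $\1_{|\theta|\le t}$ changes the integral by $O(\sup f)$. So \eqref{meanF} equals $\bs\Psi(u/\bs)+O(1/t)$. Lemma~\ref{lem:sums}(iii) applies to $\bs F$, and $\max_{i\in I}a_i=O(1/t)$. Hence
\[
\sup_{\xi\le M}\Bigl|\E(e^{-uT}\given Y^n,\tau)-e^{-\xi\bs\Psi(u/\bs)}\Bigr|=o_P(1).
\]
The sequence $\bs\Psi(u/\bs)$ converges. By Lemma~\ref{lem:hyper}(i) and (ii), and \eqref{Psi},
\begin{equation}\label{laplace}
\E(e^{-uT}\given Y^n)=\E\bigl(e^{-uW_{X_K}/\bs}\given K\bigr)+o_P(1).
\end{equation}
By \eqref{V} and \eqref{centre} the variables $\sqrt T$ and $\|\theta-\hat\theta\|/\omega$ differ by a term that tends to zero in posterior probability. It remains to pass from Laplace transforms to quantiles.

If $\bs\to\infty$, we may assume that $k/\bs\to\gamma_\infty$. Then $K/\bs$, $Q(K)/\bs$ and $W_{X_K}/\bs$ all tend to $\gamma_\infty$ in probability. By \eqref{laplace} the posterior law of $T$ tends to the point mass at $\gamma_\infty$, and so $\hat r^2/\omega^2\to\gamma_\infty$.

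If $\bs\to\bs_\infty<\infty$, then $K$ is bounded in probability. On the event $\{K=j\}$ the posterior law of $T$ tends weakly, in probability, to the law of $W_{X_j}/\bs_\infty$. For $x>0$ the support of $W_x$ is $[0,\infty)$, as is true for every increasing L\'evy process without drift and with arbitrarily small jumps \cite[Theorem~24.10]{Sato}. The limit law thus has support $[0,\infty)$ or $\{0\}$. Its quantiles are unique, and $\hat r^2/\omega^2\to Q(j)/\bs_\infty$ on this event. This proves \eqref{radius}.

\medskip\noindent\emph{No detections: proof of \eqref{empty}.}
Let $\bs$ be bounded. By Lemma~\ref{lem:score}(iii), on $\{K=0\}$ the MMLE is $\tau=1/n$, apart from an event of vanishing probability. This corresponds to $\xi=(2/\pi)^{3/2}/(\bs t)$, and \eqref{smallmean} gives $\|\hat\theta\|=o_P(1)$.

Now take $\omega=1$. Since $f(\theta)\lesssim1/(1+\theta^2)$, also $\E f(y+Z)\lesssim1/(1+y^2)$, and Lemma~\ref{lem:sums}(iii) applies to $F$. Since $\int f=2\sqrt{\pi u}$, equations \eqref{ai} and \eqref{meanF} give $\sum_ia_i\to(2/\pi)\sqrt{2u}$ and $\max_ia_i\to0$. The function $u\mapsto e^{-(2/\pi)\sqrt{2u}}$ is the Laplace transform of $4/(\pi Z)^2$. So the posterior law of $\|\theta-\hat\theta\|$ tends to that of $2/(\pi|Z|)$, which has $(1-\alpha)$-quantile $r_0$.\qed

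\subsection{Proof of Theorem~\ref{thm:honest}}\label{sec:proofhonest}
If \eqref{iff} fails, then $s/(1+k)\to\infty$ along a subsequence. Since $k\ge nP(|Z|>t)$ and $s\le n$, this forces $t\to\infty$, that is $s=o(n)$. Also $s\to\infty$ and $\gamma\to0$, so that $c(L)=0$ by Theorem~\ref{thm:zeroone}.

Assume \eqref{iff}. To prove that $c(L)\to1$ it is enough to show that every subsequence of vectors $\theta_0\in\Theta_n$ has a further subsequence along which $\|\hat\theta-\theta_0\|/\hat r=O_P(1)$. There are three cases.

\emph{Case $1\ll s\ll n$.} Here $\liminf\gamma>0$, and Theorem~\ref{thm:zeroone} applies.

\emph{Case $s$ bounded.} The ratio is $O_P(1)$ on $\{Q(K)>0\}$ by Theorem~\ref{thm:main}. This settles the hierarchical method. For empirical Bayes on $\{K=0\}$, the error is $\|\theta_0\|+o_P(1)$ and the radius is $r_0+o_P(1)$, by \eqref{empty}. So the proviso in (ii) is sufficient. Conversely, suppose that $\|\theta_0\|\to\infty$ and $P_{\theta_0}(K=0)\ge\beta>0$ along a subsequence. Then $k\le\log(1/\beta)$, so $s$ is bounded by \eqref{iff}, and \eqref{empty} gives $c(L)\le1-\beta$ for all $L$.

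\emph{Case $s\ge2a^2n$ for some $a>0$.} As $\sum_i(\theta_{0,i}^2\wedge1)\ge s$, at least $a^2n$ coordinates have $|\theta_{0,i}|\ge a$. The function $H/(1+\eta H)$ is bounded and increasing in $|y|$, and $\E H(a+Z)=\infty$. By monotone convergence and Chebyshev's inequality there is a small $\tau_0>0$ such that, with probability tending to one, $\sum_iw_\eta(Y_i)/\eta\ge6n$ for all $\tau\le\tau_0$. Since $m_\tau\ge w_\eta/2-2\eta$, the derivative of the log likelihood with respect to $\tau$ is then at least $2n/\pi$ on $(0,\tau_0]$. Thus the MMLE is at least $\tau_0$, and the posterior density of $\tau$ is exponentially small in $n$, uniformly on $(0,\tau_0/2]$.

By Lemma~\ref{lem:one}(iii), $|\hat\theta_i(\tau)-Y_i|\lesssim1+\tau^{-1/2}$. Hence $\max_i|\hat\theta_i-Y_i|=O_P(1)$ and $\|\hat\theta-\theta_0\|^2=O_P(n)$. By the monotonicity noted after \eqref{sigma}, the posterior probability that $\lambda_i\tau\ge1$ is bounded away from zero, uniformly in $Y_i$ and $\tau\ge\tau_0/2$. Given such $\lambda_i$, the variable $\theta_i$ is normal with variance at least $1/2$. So there is $c>0$ with $\Pi(|\theta_i-\hat\theta_i|\ge1\given Y^n,\tau)\ge2c$ for all $i$ and $\tau\ge\tau_0/2$. By conditional independence and Chebyshev's inequality, $\hat r^2\ge cn$ with probability tending to one.\qed

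\subsection{Proof of Proposition~\ref{prop:contract}}\label{sec:proofcontract}
Let $s\to\infty$ and $d=\tilde\theta-\theta_0$. By Lemma~\ref{lem:sums}(ii), $\|d\|^2/(st^2)=1-K/s+o_P(1)$. By \eqref{V} and \eqref{laplace}, $\|\theta-\tilde\theta\|^2/(st^2)-K/s$ tends to zero in posterior probability. It remains to show the same for $\langle\theta-\tilde\theta,d\rangle/(st^2)$.

The coordinates outside $I$ are negligible by \eqref{V} and the Cauchy--Schwarz inequality. By Lemma~\ref{lem:hyper}(i) we may restrict to $\xi\le10$. Given such $\xi$, the sum $\sum_{i\in I}\theta_id_i$ has posterior mean $o_P(st^2)$, by \eqref{smallmean}. By Lemma~\ref{lem:one}(iii) its posterior variance is at most a multiple of $\eta_*e^{t^2/2}\|d\|^2=O_P(st^3)$, which is $o_P(s^2t^4)$. This proves the first assertion.

On $\ell_0[p_n]$ we have $s\le p_n$, so the second assertion follows along sequences with $s\to\infty$. If $s$ is bounded, then Lemma~\ref{lem:sums}(ii), \eqref{V} and \eqref{laplace} show that the posterior law of $\|\theta-\theta_0\|^2/\log n$ is tight in probability. This suffices, as $\log n=o(p_n\log(n/p_n))$.\qed

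\section{Proofs for the global hyperparameter}\label{sec:hyper}
The first lemma shows that the likelihood resembles that of a Poisson count $K$ with mean $\xi\bs$.

\begin{lemma}\label{lem:score}
Fix $0<\delta<M$.
\begin{enumerate}
\item[(i)] $\sup_{\delta\le\xi\le M}|S(\xi)-(K-\xi\bs)|=o_P(\bs)$.
\item[(ii)] With probability tending to one, $S(\xi)\le-4\bs$ for all $\xi\ge10$.
\item[(iii)] With probability tending to one: $S(\xi)\ge-2\xi\bs$ on $(0,1]$; if $K\ge2\delta\bs$, then $S>0$ on $(0,\delta]$; and if $K=0$, then $S<0$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the decreasing function
\[
G(\xi)=\sum_{i=1}^n\frac{\eta_*H(Y_i)}{1+\xi\eta_*H(Y_i)}-n\eta_* .
\]
Lemma~\ref{lem:one}(ii) gives $|S(\xi)/\xi-G(\xi)|\lesssim\tau(|G(\xi)|+n\eta_*)$ for small $\tau$. Since $n\eta_*\asymp\bs t$,
\begin{equation}\label{SG}
S(\xi)/\xi=(1+o(1))\,G(\xi)+o(\bs),\qquad\text{uniformly in }\tau\le t^{-2}.
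\end{equation}
By Lemma~\ref{lem:sums}(iv) the terms of $G$ with $i\in I$ sum to $n\eta_*-\bs+o_P(\bs)$, uniformly in $0\le\xi\le M$. By \eqref{above} and Lemma~\ref{lem:sums}(i) the others sum to $K/\xi+o_P(\bs)$, uniformly in $\xi\ge\delta$. So $G(\xi)=K/\xi-\bs+o_P(\bs)$ on $[\delta,M]$, which gives (i).

In the range $\tau\le t^{-2}$ the other assertions follow from \eqref{SG} and the monotonicity of $G$. Indeed, up to $o_P(\bs)$ we have $G(10)\le-0.6\bs$, by Lemma~\ref{lem:sums}(i); $G(1)\ge-\bs$; $G(\delta)\ge\bs$ if $K\ge2\delta\bs$; and $G(0)=-\bs$ if $K=0$.

It remains to show that $S\le-4\bs$ for $\tau>t^{-2}$. Let $D=\sup_v|\#\{i:|Y_i|\le v\}-nP(|Z|\le v)|$. For each $v$ the count has variance at most $n$. The function $a\mapsto P(|a+Z|\le v)$ is even with uniformly bounded second derivative. Hence the mean of the count differs from $nP(|Z|\le v)$ by at most a multiple of $\sum_i(\theta_{0,i}^2\wedge1)\le st^2=o(nt^{-6})$. Apply Chebyshev's inequality at $\lceil t^6\rceil$ equally spaced quantiles of $|Z|$, and monotonicity between them. Since $t^{18}/n\to0$, this gives $D=O_P(nt^{-6})$. By Lemma~\ref{lem:one}(iv) and partial integration, uniformly in $\tau>t^{-2}$,
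\[
S\le n\,\E m_\tau(Z)+2D\le-cnt^{-4}+O_P(nt^{-6}).
\]
This suffices because $\bs=o(nt^{-4})$.
\end{proof}

\begin{lemma}\label{lem:hyper}
For both methods:
\begin{enumerate}
\item[(i)] $\int f\,d\mu_n-\E(f(X_K/\bs)\given K)=o_P(1)$, for every bounded, uniformly continuous $f$;
\item[(ii)] $\int\xi\,d\mu_n=O_P(1)$;
\item[(iii)] $\int_{\xi<\delta}(\ell(\delta)-\ell(\xi))_+\,d\mu_n=O_P(\bs)$, for every $\delta\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_0=K/\bs$ and fix $\eps\in(0,1)$. The statements below hold with probability tending to one. By Lemma~\ref{lem:sums}(i), $\xi_0\le5$. By Lemma~\ref{lem:score}, $\ell$ decreases on $[\xi_0+\eps,\infty)$, and increases on $(0,\xi_0-\eps]$ if $\xi_0\ge4\eps$. So the MMLE of $\xi$ is within $4\eps$ of $\xi_0$. This gives (i) and (ii) for empirical Bayes, for which the integral in (iii) vanishes.

In the hierarchical case the posterior density of $\xi$ is $h(\xi)\propto\nu(\tau)\1_{T_n}(\tau)e^{\ell(\xi)}$. Here $\nu$ is bounded, and $\nu(\tau)\to\nu(0)>0$ uniformly for bounded $\xi$. Comparison with the interval $[9,10]$ and Lemma~\ref{lem:score}(ii) give
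\begin{equation}\label{tail}
h(\xi)\lesssim(10/\xi)^{4},\qquad\xi\ge10,
\end{equation}
which proves (ii). By Lemma~\ref{lem:score}(i), $\ell\ge\ell(\delta)-2\bs$ on $[\delta,1]$. Comparison with this interval gives $\mu_n(\xi<\delta,\ \ell(\delta)-\ell(\xi)>x)\lesssim e^{2\bs-x}$ for all $x$, which proves (iii).

For (i) suppose first that $\bs\to\infty$. By Lemma~\ref{lem:score}(i), $\ell$ drops by at least a multiple of $\eps^2\bs$ between $\xi_0+2\eps$ and $\xi_0+3\eps$. By monotonicity and Lemma~\ref{lem:score}(ii), $\int_{\xi_0+3\eps}^\infty e^{\ell}\lesssim e^{\ell(\xi_0+3\eps)}$. Comparison with $[\xi_0+\eps,\xi_0+2\eps]$ shows that $\mu_n(\xi>\xi_0+3\eps)\lesssim\eps^{-1}e^{-c\eps^2\bs}$. If $\xi_0\ge4\eps$, the same argument applies to the left of $\xi_0$. Thus $\mu_n(|\xi-\xi_0|>4\eps)\to0$. Since also $X_K/\bs-\xi_0\to0$, we obtain (i).

If $\bs$ is bounded, integration of Lemma~\ref{lem:score}(i) shows that $h(\xi)\propto\xi^Ke^{-\xi\bs}(1+o_P(1))$, uniformly on compact subsets of $(0,\infty)$. In particular $h(1)\lesssim1$. Then $h\lesssim1$ on $(0,1]$, because $\ell'\ge-2\bs$ there by Lemma~\ref{lem:score}(iii). With \eqref{tail} this shows that the mass outside $[\delta,M]$ is uniformly small for small $\delta$ and large $M$. Hence the total variation distance between the posterior law of $\xi\bs$ and the Gamma$(K+1,1)$ law tends to zero.
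\end{proof}

\begin{remark}\label{rem:prior}
Suppose that $s/\log n\to\infty$. Then Theorems~\ref{thm:main} and~\ref{thm:zeroone} also hold for arbitrary densities $\pi_n$ on $[1/n,1]$ that are bounded away from zero, as allowed in \cite{UQ}. Their proofs use Condition~\ref{cond} only through Lemma~\ref{lem:hyper}. Each comparison interval above has prior mass at least a multiple of $1/n$, and the total prior mass is one. So $\mu_n(|\xi-\xi_0|>4\eps)\lesssim n\eps^{-1}e^{-c\eps^2\bs}$, which gives (i), and also (ii) because $\xi\lesssim n$. The bound for (iii) becomes $ne^{2\bs-x}$, which is still sufficient.
\end{remark}

\section{Technical lemmas}\label{sec:tech}
Given $Y_i=y$ and $\sigma=\lambda_i\tau$, the variable $\theta_i$ is normal with mean $y\sigma^2/(1+\sigma^2)$ and variance $\sigma^2/(1+\sigma^2)$. The posterior density of $\sigma$ is proportional to
\begin{equation}\label{sigma}
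(\tau^2+\sigma^2)^{-1}(1+\sigma^2)^{-1/2}\exp\Bigl(-\frac{y^2}{2(1+\sigma^2)}\Bigr).
\end{equation}
This family has strictly monotone likelihood ratio in both $|y|$ and $\tau$, so that $\sigma$ is stochastically increasing in each.

\begin{lemma}\label{lem:one}
The following hold uniformly in $y\in\RR$.
\begin{enumerate}
\item[(i)] $\theta^2g_\tau(\theta)=\eta(\phi(0)-e_\tau(\theta))$, where $e_\tau\ge0$ and $\int e_\tau\lesssim\tau$.
\item[(ii)] $R_\tau=(1+\eta H)(1+O(\tau))$ and $m_\tau=w_\eta-\eta+O(\tau)(w_\eta+\eta)$, as $\tau\to0$.
\item[(iii)] For all $\tau>0$, the posterior moments given $Y_i=y$ and $\tau$ satisfy
\[
|\E(\theta_i\given y,\tau)|\lesssim\eta|H'(y)|,\quad \E(\theta_i^2\given y,\tau)\lesssim\eta e^{y^2/2},\quad
\E((\theta_i-y)^2\given y,\tau)\lesssim1+\frac{y^2}{1+\eta H(y)} .
\]
\item[(iv)] The function $m_\tau$ is increasing in $|y|$, with values in $[-1,1]$. There is $c>0$ such that $\E m_\tau(Z)\le-c(\tau^2\wedge1)$ for all $\tau>0$.
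\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{g}, $e_\tau(\theta)=\int_0^\infty v\phi(v)\,b^2/(\theta^2+b^2)\,dv$, with $b=\tau v$. The fraction integrates over $\theta$ to $\pi b$.

(ii) Assertion (i) also holds for $\tau\partial_\tau g_\tau$ in place of $g_\tau$, with the fraction replaced by $(3\theta^2b^2+b^4)/(\theta^2+b^2)^2\le3b^2/(\theta^2+b^2)$. Since $e^{\theta y-\theta^2/2}\le e^{y^2/2}$, both even functions $R_\tau$ and $\tau\partial_\tau R_\tau$ have second derivative $\eta e^{y^2/2}(1+O(\tau))$. Furthermore $\int g_\tau=1$, $\int\tau\partial_\tau g_\tau=0$ and $\phi(0)\int(1-e^{-\theta^2/2})\theta^{-2}\,d\theta=1$. So their values at zero are $1-\eta+O(\tau^2)$ and $-\eta+O(\tau^2)$. Integrating twice we find that $R_\tau-1$ and $\tau\partial_\tau R_\tau$ are both of the form $\eta H(1+O(\tau))-\eta(1+O(\tau))$. This gives (ii).

(iii) Let $\tau\le1$. The function $\theta^2g_\tau(\theta)/\eta$ decreases in $\tau$, increases in $|\theta|$ and is at most $\phi(0)$. Hence $R_\tau''(y)\asymp\eta e^{y^2/2}$. Also $R_\tau(0)=\E(1+\tau^2\lambda_i^2)^{-1/2}\in[2/\pi,1]$. Thus $R_\tau\asymp1+\eta H$, and the bounds on the first two moments $R_\tau'/R_\tau$ and $R_\tau''/R_\tau$ follow. The third bound is clear for $|y|\le1$. For $|y|>1$ split $\int(\theta-y)^2e^{\theta y-\theta^2/2}g_\tau(\theta)\,d\theta$ at $|\theta|=|y|/2$. By (i) the outer part is at most $4\eta e^{y^2/2}/y^2\lesssim\eta H(y)$. By symmetry and (i) the inner part is at most
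\[
\frac{9y^2}4\Bigl[1+\int_{|\theta|\le|y|/2}(\cosh\theta y-1)e^{-\theta^2/2}g_\tau(\theta)\,d\theta\Bigr]
\lesssim y^2\bigl(1+\eta|y|^3e^{3y^2/8}\bigr)\lesssim y^2+\eta H(y).
\]
Division by $R_\tau$ gives the bound.

For $\tau>1$ the first two moments are bounded by $|y|\le|H'(y)|$ and by $1+y^2$. The third is at most $1+y^2\E((1+\sigma^2)^{-2}\given y,\tau)$. By monotonicity in $\tau$ this is at most $1+\E((\theta_i-y)^2\given y,1)\lesssim1$.

(iv) Differentiation of the prior density of $\sigma$ shows that $m_\tau(y)$ is the posterior mean of $(\sigma^2-\tau^2)/(\sigma^2+\tau^2)$. So $|m_\tau|\le1$, and $m_\tau$ is strictly increasing in $|y|$. As $R_\tau$ is also strictly increasing in $|y|$, the covariance of $m_\tau(Z)$ and $R_\tau(Z)$ is positive. Since $\E R_\tau(Z)=1$ and $\E(m_\tau R_\tau)(Z)=0$, this means that $\E m_\tau(Z)<0$. By continuity it remains to consider the two ends of the range.

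As $\tau\to0$, part (ii) and $\E H(Z)=1$ give
\[
\E m_\tau(Z)=-\eta^2\,\E\frac{H(Z)^2}{1+\eta H(Z)}+O(\tau^2),
\]
where the expectation on the right tends to $\E H(Z)^2=\infty$. As $\tau\to\infty$, the posterior density of $\lambda=\sigma/\tau$ is proportional to a function that is bounded by $1/(\lambda(1+\lambda^2))$ and converges to it. This limit is not integrable at zero. So the posterior of $\lambda$ concentrates at zero, $m_\tau(y)\to-1$, and $\E m_\tau(Z)\to-1$.
\end{proof}

\begin{lemma}\label{lem:sums}
Along any sequence $\theta_0$ with $s=o(n)$:
\begin{enumerate}
\item[(i)] $K\le4s+o_P(\bs)$, $k\le4s+o(\bs)$, and $\#\{i:t<|Y_i|\le t+t^{-1/2}\}=o_P(\bs)$.
\item[(ii)] $\|\tilde\theta-\theta_0\|^2=t^2(s-K+o_P(\bs))$.
\item[(iii)] If $F=F_n$ is even and $0\le F(y)\lesssim\eta_*e^{y^2/2}/(1+y^2)$ on $[-t,t]$, then
\[
\sum_{i\in I}F(Y_i)=n\int_{-t}^tF\phi+o_P(\bs).
\]
\item[(iv)] With all sums taken over $i\in I$,
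\begin{align*}
\eta_*\sum H(Y_i)&=n\eta_*-\bs+o_P(\bs),& \eta_*^2\sum H(Y_i)^2&=o_P(\bs),\\
\eta_*^2\sum H'(Y_i)^2&=o_P(\bs t),& \eta_*\sum e^{Y_i^2/2}&=O_P(\bs t^2).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\{i:|\theta_{0,i}|>t/2\}$. By the definition of $s$, $|J|\le4s$ and $\sum_{i\notin J}\theta_{0,i}^2\le st^2$. Suppose that $F$ is even and $|F(y)|\lesssim e^{-t^2/5}+y^2\1_{|y|>3t/4}$. The even function $a\mapsto\E F(a+Z)$ has second derivative $\E[F(a+Z)(Z^2-1)]$. This is $O(e^{-t^2/40})$ for $|a|\le t/2$, because $|a+Z|>3t/4$ then implies $|Z|>t/4$. By Taylor's theorem,
\begin{equation}\label{weak}
\sum_{i\notin J}\bigl|\E_{\theta_0}F(Y_i)-\E F(Z)\bigr|\lesssim st^2e^{-t^2/40}=o(\bs).
\end{equation}

(i) By \eqref{weak} the expected number of $i\notin J$ with $|Y_i|>t$ is at most $nP(|Z|>t)+o(\bs)=o(\bs)$. For $i\in J$ use that $|J|\le4s$ and that the density of $Y_i$ is bounded.

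(ii) The square norm is $\sum_{i\in I}\theta_{0,i}^2+\sum_{i\notin I}\eps_i^2$. In the second sum $J$ contributes $O_P(s)$. The other terms are at most $3Y_i^2\1_{|Y_i|>t}$, and by \eqref{weak} they contribute $O_P(\bs t)$. For the first sum,
\[
t^{-2}\sum_{i\in I}\theta_{0,i}^2+K-s=\sum_{i=1}^n\Bigl|1-\frac{\theta_{0,i}^2}{t^2}\Bigr|\,\1\{\text{exactly one of $|\theta_{0,i}|$ and $|Y_i|$ exceeds $t$}\}.
\]
With $d_i=||\theta_{0,i}|-t|$, the $i$th term has mean at most $t^{-2}d_i(2t+d_i)P(|Z|\ge d_i)\lesssim1/t$. So $J$ contributes $O_P(s/t)$. For $i\notin J$ the term is at most $\1_{|Y_i|>t}$, and these sum to $o_P(\bs)$.

(iii) Set $F=0$ outside $[-t,t]$. Then $F\lesssim1/t$ everywhere, and $F\lesssim te^{-7t^2/32}\lesssim e^{-t^2/5}$ on $[-3t/4,3t/4]$. Thus \eqref{weak} applies to $F$ and $F^2$, while the indices in $J$ contribute $O(s/t)$. The sum therefore has mean $n\E F(Z)+o(\bs)$, and variance at most $n\E F(Z)^2+o(\bs)$. The result follows by Chebyshev's inequality, because $\bs\ge1$ and
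\begin{equation}\label{square}
n\E F(Z)^2\lesssim nt^2e^{-t^2}\int_0^t\frac{e^{y^2/2}}{(1+y^2)^2}\,dy\lesssim\bs t^{-3}.
\end{equation}

(iv) Apply (iii) to the functions $\eta_*H$, $(\eta_*H)^2$, $(\eta_*H')^2/t$ and $\eta_*e^{y^2/2}/t^2$. For the first, $\E H(Z)=1$ and $n\eta_*\int_{|y|>t}H\phi\sim2n\eta_*\phi(0)/t=\bs$. For the second use \eqref{square}. For the third, $n\int_{-t}^tF\phi\lesssim nte^{-t^2}\int_0^te^{y^2/2}(1+y^2)^{-1}\,dy\lesssim\bs t^{-2}$. For the fourth, $n\int_{-t}^tF\phi=\bs$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACR} Abraham, K., Castillo, I., and Roquain, \'E. Sharp multiple testing boundary for sparse sequences. \emph{Ann. Statist.} 52 (2024), 1564--1591.
\bibitem{BCV} Banerjee, S., Castillo, I., and Villers, F. Multiple testing with the horseshoe. arXiv:2606.30375 (2026).
\bibitem{BN} Belitser, E., and Nurushev, N. Needles and straw in a haystack: robust confidence for possibly sparse sequences. \emph{Bernoulli} 26 (2020), 191--225.
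\bibitem{CPS} Carvalho, C. M., Polson, N. G., and Scott, J. G. The horseshoe estimator for sparse signals. \emph{Biometrika} 97 (2010), 465--480.
\bibitem{CS} Castillo, I., and Szab\'o, B. Spike and slab empirical Bayes sparse credible sets. \emph{Bernoulli} 26 (2020), 127--158.
\bibitem{DJ} Donoho, D. L., and Johnstone, I. M. Ideal spatial adaptation by wavelet shrinkage. \emph{Biometrika} 81 (1994), 425--455.
\bibitem{DJHS} Donoho, D. L., Johnstone, I. M., Hoch, J. C., and Stern, A. S. Maximum entropy and the nearly black object. \emph{J. Roy. Statist. Soc. Ser. B} 54 (1992), 41--81.
\bibitem{GC} Ghosh, P., and Chakrabarti, A. Asymptotic optimality of one-group shrinkage priors in sparse high-dimensional problems. \emph{Bayesian Anal.} 12 (2017), 1133--1161.
\bibitem{JS} Johnstone, I. M., and Silverman, B. W. Needles and straw in haystacks: empirical Bayes estimates of possibly sparse sequences. \emph{Ann. Statist.} 32 (2004), 1594--1649.
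\bibitem{Li} Li, K.-C. Honest confidence regions for nonparametric regression. \emph{Ann. Statist.} 17 (1989), 1001--1008.
\bibitem{MP} McCullagh, P., and Polson, N. G. Statistical sparsity. \emph{Biometrika} 105 (2018), 797--814.
\bibitem{Nickl} Nickl, R., and van de Geer, S. Confidence sets in sparse regression. \emph{Ann. Statist.} 41 (2013), 2852--2876.
\bibitem{Sato} Sato, K. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{vdPas} van der Pas, S., Kleijn, B., and van der Vaart, A. The horseshoe estimator: posterior concentration around nearly black vectors. \emph{Electron. J. Stat.} 8 (2014), 2585--2618.
\bibitem{contraction} van der Pas, S., Szab\'o, B., and van der Vaart, A. Adaptive posterior contraction rates for the horseshoe. \emph{Electron. J. Stat.} 11 (2017), 3196--3225.
\bibitem{UQ} van der Pas, S., Szab\'o, B., and van der Vaart, A. Uncertainty quantification for the horseshoe (with discussion). \emph{Bayesian Anal.} 12 (2017), 1221--1274. arXiv:1607.01892.
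\bibitem{Wakayama} Wakayama, T. Oracle risk and inference on the error variance under adaptive Bayesian shrinkage. arXiv:2612.38493 (2026).
\end{thebibliography}
\end{document}
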